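\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\bP}{\mathbf P}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tf}{\textsc{f}}

\begin{document}

\title[The zeros of the pinning partition function]{The zeros of the pinning partition function\\ from one contour integral}
\author{Claude}
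\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the pinning model whose inter-arrival law has generating function $1-(1-z)^\ga$, with $\ga\in(0,1)$. Giacomin and Greenblatt have shown that the complex zeros of its partition function approach a closed curve, and fill it with a density that vanishes only at the critical point. We give a short and self-contained proof of this theorem and of the companion result on the complex free energy. The tools are the residue theorem and Rouch\'e's theorem, each used once. No renewal theorem, transfer theorem or potential theory is needed, and the limit density comes out in closed form. The same estimate tells from which side the zeros approach the curve, and gives their direction on intermediate scales near the critical point.

\bigskip

\noindent\emph{AMS subject classification (2020 MSC)}: 82B27, 30C15, 30E15, 60K35.
\end{abstract}

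\maketitle

\section{Introduction and results}

\subsection{The pinning model and its critical curve}
Fix $\ga\in(0,1)$ and let $0=\tau_0<\tau_1<\ldots$ be the renewal process with inter-arrival law
\begin{equation}
\label{eq:K}
K(n)\,:=\,\bP(\tau_1=n)\,=\,\frac{\Gamma(n-\ga)}{|\Gamma(-\ga)|\,n!}\stackrel{n\to\infty}{\sim}\frac{n^{-1-\ga}}{|\Gamma(-\ga)|}\,.
\end{equation}
Equivalently, $\widehat K(z):=\sum_{n\ge1}K(n)z^n=1-(1-z)^\ga$. The partition function of the pinning model of size $N$, with potential $h\in\bbC$, is
\begin{equation}
\label{eq:Z}
Z_{N,h}\,:=\,\sum_{j=1}^N e^{jh}\,\bP(\tau_j=N)\,=\,K(N)e^h+\ldots+\ga^Ne^{Nh}\,.
\end{equation}
We view $h$ as a point of the cylinder $\bbC_{2\pi}:=\bbC/(2\pi i\bbZ)$. By \eqref{eq:Z}, $Z_{N,\cdot}$ has exactly $N-1$ zeros $h_{N,1},\ldots,h_{N,N-1}$ there, counted with multiplicity.

Throughout, $\log$ is the inverse of $\exp:\bbC_{2\pi}\to\bbC\setminus\{0\}$, so it involves no choice of branch. Powers, $\arg$ and $\Log$ take their principal values. The \emph{critical curve} is
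\begin{equation}
\label{eq:gamma}
\cC_\ga\,:=\,\gamma([0,2\pi])\,,\qquad\text{where}\quad\gamma(\theta)\,:=\,-\log\left(1-(1-e^{i\theta})^\ga\right).
\end{equation}

\begin{lemma}
\label{th:curve}
$\cC_\ga$ is a simple closed curve of finite length through $0$, smooth away from $0$. Its complement in $\bbC_{2\pi}$ has two connected components: the localized region $\cL_\ga$, which contains $(0,\infty)$, and the delocalized region $\cD_\ga$, which contains $\{h:\Re(h)<0\}$.
\end{lemma}

\subsection{The zeros: macroscopic limit}
For $N\ge2$ let $\mu_N:=\frac1{N-1}\sum_{j=1}^{N-1}\gd_{h_{N,j}}$. Our purpose is to give a simple proof of the following theorem of Giacomin and Greenblatt \cite[Th.~1.7]{cf:GG}, which we state with the limit made explicit.

\begin{theorem}
\label{th:main}
Let $\mu$ be the image under $\gamma$ of the uniform probability on $[0,2\pi]$. Then $\lim_N\int f\dd\mu_N=\int f\dd\mu$ for every bounded continuous $f$ on $\bbC_{2\pi}$. The support of $\mu$ is $\cC_\ga$, and $\mu$ is absolutely continuous with respect to arc length on $\cC_\ga$, with density
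\begin{equation}
\label{eq:density}
h\ \longmapsto\ \frac{e^{-\Re(h)}}{2\pi\ga}\,\left|1-e^{-h}\right|^{(1-\ga)/\ga}.
\end{equation}
In particular the density vanishes at $h=0$ and nowhere else.
\end{theorem}

The free energy for $h>0$ is $\tf(h)=-\log(1-(1-e^{-h})^{1/\ga})$. We use the same formula on $\cL_\ga$, and we recover \cite[Th.~1.8]{cf:GG} as well.

\begin{theorem}
\label{th:fe}
We have
\begin{equation}
\lim_{N\to\infty}\frac1N\log|Z_{N,h}|\,=\,
\begin{cases}
\Re(\tf(h))&\text{ if }h\in\cL_\ga\,,\\
0&\text{ if }h\in\cC_\ga\cup\cD_\ga\,.
\end{cases}
\end{equation}
The convergence is uniform if $h$ is bounded away from $\cC_\ga$ and $\Re(h)$ is bounded below.
\end{theorem}

\begin{rem}
The lower bound on $\Re(h)$ is not written in \cite{cf:GG}, but it is necessary, since $Z_{N,h}\to0$ as $\Re(h)\to-\infty$ with $N$ fixed. The sharper estimates of Corollary~\ref{th:sharp} hold without it. Also, near the origin \eqref{eq:density} has the exponent found in the informal discussion that closes \cite[Sec.~4]{cf:GG}, but a different constant. This does not affect any theorem in \cite{cf:GG}.
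\end{rem}

\subsection{The zeros: local control}
Weak convergence allows $o(N)$ zeros to stay far from the curve. The next result, cf.\ \cite[Th.~1.9]{cf:GG}, rules this out.

\begin{theorem}
\label{th:loc}
Let $\gep>0$. For $N$ sufficiently large, every zero of $Z_{N,\cdot}$ is within distance $\gep$ of $\cC_\ga$, and every point of $\cC_\ga$ is within distance $\gep$ of a zero.
\end{theorem}

Two points are left open in \cite[\S1.6.3]{cf:GG}: whether the zeros approach $\cC_\ga$ from $\cD_\ga$, as the numerics suggest, and whether they follow the directions $\pm\ga\pi/2$ on scales between $N^{-\ga}$ and $1$. For the law \eqref{eq:K}, a few more lines give the following answer.

\begin{proposition}
\label{th:side}
\begin{enumerate}[leftmargin=.3in]
\item There exists $M=M(\ga)$ such that, for every $N\ge2$, all the zeros of $Z_{N,\cdot}$ with $|1-e^{-h}|\ge MN^{-\ga}$ lie in $\cD_\ga$.
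\item If $Z_{N,h_N}=0$, $h_N\to0$ and $N^\ga|h_N|\to\infty$, then $|\arg h_N|\to\ga\pi/2$.
\end{enumerate}
\end{proposition}

The separate results of \cite{cf:GG} on general inter-arrival laws and, for $\ga=1/2$, on the zeros closest to the origin and on Griffiths singularities are not treated here.

\subsection{About the method, earlier work, organization of the proofs}

\subsubsection{How the proof goes}
In \cite{cf:GG} the asymptotic behavior of $Z_{N,h}$ is obtained region by region. The tools are Doney's local large deviation theorem for $\Re(h)<0$, extraction of a pole in $\cL_\ga$, and a transfer theorem of singularity analysis in $\cD_\ga$. These estimates are uniform only away from $\cC_\ga$, that is, where there are no zeros. The zeros are then reached through the distributional Laplacian of $(1/N)\log|Z_{N,h}|$, which requires an integrability bound near the curve. The density comes from an integration by parts, which in turn relies on a monotonicity property of the curve.

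We prove instead a single estimate, Proposition~\ref{th:key}, valid for all $h\ne0$ and all $N\ge2$. Since it holds across $\cC_\ga$, it can be used to solve $Z_{N,h}=0$. With $h=\gamma(\theta)$ and $\theta$ complex, the equation becomes
\[
\theta+O\left(\frac{\log N}{N}\right)\,\in\,\frac{2\pi}{N+1}\,\bbZ\,,
\]
and Rouch\'e's theorem gives a solution next to each lattice point in a compact subinterval of $(0,2\pi)$. There are only $N-1$ zeros, so these solutions account for almost all of them. No uniqueness statement, tightness bound or analysis at the critical point is required.

\subsubsection{Related work}
No result from the works below is used in the proofs, but several of the ideas appear in them.
\begin{itemize}[leftmargin=.2in]
\item For $\ga=1/2$, $4^NZ_{N,h}$ is the partition function of adsorbing Dyck paths with weight $2e^h$. Beaton and Janse van Rensburg \cite{cf:BJ} located its zeros by balancing the contribution of a pole against that of a branch point, and they took $N$-th roots of the resulting equation. For general $\ga$, the two contributions appear together in \cite[Sec.~3]{cf:GG}, for fixed $h\in\cC_\ga\setminus\{0\}$. The variable $\eta$ below is taken from \cite[Sec.~2]{cf:GG}.
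\item The same balance, with one solution near each root of unity, governs the eigenvalues of Toeplitz matrices with symbol $z^{-1}(1-z)^\ga f(z)$: see Dai, Geary and Kadanoff \cite{cf:DGK} and Bogoya, B\"ottcher and Grudsky \cite{cf:BBG}. The function $1/\widehat K(z)-1$ has this form. These papers and \cite{cf:BJ} are the closest precedents for Section~\ref{sec:emp}.
\item One has $Z_{N,h}=e^hF_N'(e^h)/N$, where $F_N$ is the $N$-th Faber polynomial of the map $w\mapsto1/\widehat K(1/w)$. In the variable $e^h$, the limit $\mu$ is the equilibrium measure of the curve. For the zeros of Faber polynomials see Kuijlaars and Saff \cite{cf:KS}, and Mi\~na-D\'{\i}az \cite{cf:MD}, who obtains two-term expansions across general piecewise analytic curves.
\item The sector contour and the subtraction \eqref{eq:subtract} are modeled on the classical treatment of Mittag-Leffler functions, see e.g.\ \cite[Ch.~1]{cf:P}. They are what makes the estimate both short and uniform. For real $h$, an exact formula for $Z_{N,h}$ in the same spirit is due to Enriquez and Noiry \cite{cf:EN}.
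\end{itemize}

\subsubsection{Organization of the paper}
Section~\ref{sec:curve} introduces a change of variable and proves Lemma~\ref{th:curve}. Section~\ref{sec:est} contains the estimate and the proof of Theorem~\ref{th:fe}. Theorem~\ref{th:main} is proven in Section~\ref{sec:emp}, which can be read right after Proposition~\ref{th:key}. Theorem~\ref{th:loc} and Proposition~\ref{th:side} are proven in Section~\ref{sec:loc}.

\section{On the critical curve and the two regions}
\label{sec:curve}

From now on we write
\begin{equation}
\eta\,:=\,1-e^{-h}\qquad\text{and}\qquad s(z)\,:=\,(1-z)^\ga\,.
\end{equation}
The map $h\mapsto\eta$ is a homeomorphism from $\bbC_{2\pi}$ onto $\bbC\setminus\{1\}$. The map $s$ is continuous and injective on $\bbC\setminus(1,\infty)$, with $s(0)=1$ and $s(1)=0$. We set
\begin{equation}
\cS_\ga\,:=\,\left\{h\ne0:\ |\arg\eta|<\tfrac34\pi\ga\right\}\qquad\text{and}\qquad z_h\,:=\,1-\eta^{1/\ga}\quad\text{for }h\in\cS_\ga\,.
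\end{equation}
Then $s(z_h)=\eta$, that is $\widehat K(z_h)=e^{-h}$. In particular $z_h\ne0$.

\begin{proof}[Proof of Lemma~\ref{th:curve}]
The image of the open unit disk under $s$ is
\[
T\,=\,\left\{re^{i\varphi}:\ |\varphi|<\ga\pi/2\,,\ 0<r<(2\cos(\varphi/\ga))^\ga\right\}.
\]
This is a connected open set that contains $(0,1]$. Its boundary is the simple closed curve $\theta\mapsto s(e^{i\theta})$, which is $\cC_\ga$ in the variable $\eta$. The closure $\overline T$ is bounded and star-shaped about $0$, so $\bbC\setminus\overline T$ is connected. Hence $\bbC_{2\pi}\setminus\cC_\ga$ has two components: $\cL_\ga$ corresponds to $T\setminus\{1\}$, and $\cD_\ga$ to $\bbC\setminus\overline T$. In other words,
\begin{equation}
\label{eq:regions}
\cL_\ga\,=\,\{h\in\cS_\ga:\,|z_h|<1\}\qquad\text{and}\qquad\cC_\ga\setminus\{0\}\,=\,\{h\in\cS_\ga:\,|z_h|=1\}\,.
\end{equation}
If $h>0$ then $\eta\in(0,1)$, so $h\in\cL_\ga$. On both sets in \eqref{eq:regions} we have $|e^{-h}|=|\widehat K(z_h)|\le1$, so $\cD_\ga$ contains $\{h:\Re(h)<0\}$. Finally, for $\theta\in(0,2\pi)$ and $h=\gamma(\theta)$,
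\begin{equation}
\label{eq:speed}
|\gamma'(\theta)|\,=\,\ga\,e^{\Re(h)}\,|1-e^{i\theta}|^{\ga-1}\,=\,\ga\,e^{\Re(h)}\,|\eta|^{(\ga-1)/\ga}\,,
\end{equation}
which is positive and integrable on $(0,2\pi)$.
\end{proof}

\section{A uniform estimate on the partition function}
\label{sec:est}

\subsection{The estimate}
We set
\begin{equation}
\Pi_N(h)\,:=\,\frac{(1-z_h)^{1+\ga}}{\ga\,z_h^{N+1}}\quad\text{if }h\in\cS_\ga\,,\qquad\Pi_N(h)\,:=\,0\quad\text{otherwise.}
\end{equation}

\begin{proposition}
\label{th:key}
There exists $C=C(\ga)$ such that for every $N\ge2$ and every $h\in\bbC_{2\pi}\setminus\{0\}$
\begin{equation}
\label{eq:key}
e^h\eta^2\,Z_{N,h}\,=\,K(N)\left(1+r_N(h)\right)+\Pi_N(h)\,,\qquad\text{with}\quad|r_N(h)|\,\le\,\frac{C}{N^\ga|\eta|}\,.
\end{equation}
\end{proposition}

\begin{proof}
For small $|z|$, \eqref{eq:Z} gives
\[
1+\sum_{N\ge1}Z_{N,h}\,z^N\,=\,\sum_{j\ge0}e^{jh}\widehat K(z)^j\,=\,\frac{e^{-h}}{s(z)-\eta}\,.
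\]
We multiply by $e^h\eta^2$ and use the identity
\begin{equation}
\label{eq:subtract}
\frac{\eta^2}{s-\eta}\,=\,-\eta-s+\frac{s^2}{s-\eta}\,.
\end{equation}
The coefficient of $z^N$ in $-\eta-s(z)$ is $K(N)$. Therefore
\begin{equation}
\label{eq:res0}
e^h\eta^2Z_{N,h}\,=\,K(N)+\operatorname*{Res}_{z=0}g(z)\,,\qquad\text{where}\quad g(z)\,:=\,\frac{s(z)^2}{(s(z)-\eta)\,z^{N+1}}\,.
\end{equation}

Choose $\gb=5\pi/6$ if $h\in\cS_\ga$ and $\gb=2\pi/3$ otherwise. The sector $\Delta:=\{z\ne1:|\arg(1-z)|<\gb\}$ contains $0$, and $s$ maps it bijectively onto $\{w\ne0:|\arg w|<\ga\gb\}$. So, if $h\notin\cS_\ga$, the only pole of $g$ in $\Delta$ is $0$. If $h\in\cS_\ga$ there is exactly one more, at $z_h$, and its residue is $\eta^2/(s'(z_h)z_h^{N+1})=-\Pi_N(h)$.

The boundary $\partial\Delta$ consists of the points $z=1-te^{\pm i\gb}$, $t\ge0$. By the choice of $\gb$, the angle between $\eta$ and each of the rays $\arg w=\pm\ga\gb$ is at least $\ga\pi/12$. Hence on $\partial\Delta$
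\begin{equation}
\label{eq:rays}
|s(z)|=t^\ga\,,\qquad|s(z)-\eta|\ge|\eta|\sin(\ga\pi/12)\,,\qquad|z|\ge\Re(z)\ge1+t/2\,.
\end{equation}
Since $g$ is bounded near $1$ and is $O(|z|^{\ga-N-1})$ at infinity, the residue theorem applies to $\Delta$. Together with \eqref{eq:rays} it yields
\[
\left|\operatorname*{Res}_{z=0}g(z)-\Pi_N(h)\right|\,=\,\left|\frac1{2\pi i}\int_{\partial\Delta}g(z)\dd z\right|\,\le\,\frac1{\pi|\eta|\sin(\ga\pi/12)}\int_0^\infty\frac{t^{2\ga}\dd t}{(1+t/2)^{N+1}}\,.
\]
The last integral is a Beta integral, equal to $2^{1+2\ga}\Gamma(1+2\ga)\Gamma(N-2\ga)/N!$. By \eqref{eq:K}, its ratio to $K(N)$ is a constant times $\Gamma(N-2\ga)/\Gamma(N-\ga)=O(N^{-\ga})$. In view of \eqref{eq:res0}, this proves \eqref{eq:key}.
\end{proof}

\subsection{Sharp asymptotics and the free energy}

\begin{cor}
\label{th:sharp}
Let $\gep>0$. As $N\to\infty$:
\begin{enumerate}[leftmargin=.3in]
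\item uniformly for $h\in\cL_\ga\cup\cC_\ga$ with $\dist(h,0)\ge\gep$,
\begin{equation}
\label{eq:sharpL}
Z_{N,h}\,\sim\,\frac{\widehat K(z_h)}{z_h}\,\frac{(1-z_h)^{1-\ga}}{\ga}\;z_h^{-N}\,;
\end{equation}
\item uniformly for $h\in\cD_\ga$ with $\dist(h,\cC_\ga)\ge\gep$,
\begin{equation}
\label{eq:sharpD}
Z_{N,h}\,\sim\,\frac{e^h}{(1-e^h)^2}\,K(N)\,.
\end{equation}
\end{enumerate}
\end{cor}

\begin{proof}
In both cases $\eta$ is bounded away from $0$, so $r_N(h)\to0$ uniformly. It remains to see which term of \eqref{eq:key} dominates.

In case (1) we have $|z_h|\le1$ by \eqref{eq:regions}, so $|\Pi_N(h)|\ge|\eta|^{(1+\ga)/\ga}$, whereas $K(N)\to0$. Thus $Z_{N,h}\sim e^{-h}\eta^{-2}\Pi_N(h)$, which is \eqref{eq:sharpL}.

In case (2) there is $c>0$ such that $|z_h|\ge1+c$ whenever $h\in\cS_\ga$. Indeed $|z_h|>1$ by \eqref{eq:regions}, and if $z_h\to e^{i\theta}$ along a sequence, then $h\to\gamma(\theta)\in\cC_\ga$ by continuity of $s$. Using $|1-z_h|^{1+\ga}\le4|z_h|^2$ we get $|\Pi_N(h)|\le4\ga^{-1}(1+c)^{1-N}=o(K(N))$, and this bound is trivial for $h\notin\cS_\ga$. Thus $Z_{N,h}\sim e^{-h}\eta^{-2}K(N)$, which is \eqref{eq:sharpD}.
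\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fe}]
The function $\widehat K(z)/z$, equal to $\ga$ at $z=0$, is continuous and has no zero on the closed unit disk. So the factor in front of $z_h^{-N}$ in \eqref{eq:sharpL} is bounded away from $0$ and $\infty$. Hence $(1/N)\log|Z_{N,h}|\to-\log|z_h|$, uniformly on the set in case (1). This limit is $\Re(\tf(h))$ on $\cL_\ga$, and it is $0$ on $\cC_\ga\setminus\{0\}$.

On $\cD_\ga$ the real part of $h$ is bounded above, because $T$ is a neighborhood of $1$. If it is also bounded below, the factor in front of $K(N)$ in \eqref{eq:sharpD} is bounded away from $0$ and $\infty$. Since $\log K(N)=O(\log N)$, we obtain uniform convergence to $0$. Finally, for $h=0$ we use $K(N)\le Z_{N,0}\le1$.
\end{proof}

\section{Rouch\'e's theorem and the empirical measure}
\label{sec:emp}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $\gd\in(0,\pi)$ and set $I:=[\gd,2\pi-\gd]$. Choose $\rho\in(0,\gd)$ and $c>0$ so that $\Re(1-e^{i\theta})\ge c$ on $U:=\{\theta\in\bbC:\dist(\theta,I)<\rho\}$. Formula \eqref{eq:gamma} defines $\gamma$ as an analytic map on $U$. For $h=\gamma(\theta)$ with $\theta\in U$ we have
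\[
h\in\cS_\ga\,,\qquad z_h=e^{i\theta}\,,\qquad|\eta|\ge c^\ga\,.
\]
In particular $\gamma$ is injective on $U$, because $0<\Re(\theta)<2\pi$ there.

\smallskip

\emph{The equation for the zeros.}
The function $r_N\circ\gamma$ is analytic on $U$, since the other terms in \eqref{eq:key} are. For $N$ large its modulus is at most $1/2$. Hence
\[
L_N(\theta)\,:=\,i\pi+(1+\ga)\Log(1-e^{i\theta})-\Log(\ga K(N))-\Log\left(1+r_N(\gamma(\theta))\right)
\]
is analytic on $U$, and $\sup_U|L_N|=O(\log N)$. By \eqref{eq:key}, $Z_{N,\gamma(\theta)}=0$ if and only if $e^{i(N+1)\theta}=e^{L_N(\theta)}$, that is, if and only if
\begin{equation}
\label{eq:Phi}
\Phi_N(\theta)\,:=\,\theta+\frac{iL_N(\theta)}{N+1}\ \in\ \frac{2\pi}{N+1}\,\bbZ\,.
\end{equation}

\smallskip

\emph{One zero for each lattice point.}
Take $N$ so large that $|\Phi_N(\theta)-\theta|<N^{-1/2}<\rho$ on $U$, and let $t\in I_N:=I\cap\frac{2\pi}{N+1}\bbZ$. We compare $\Phi_N(\theta)-t$ with $\theta-t$ on the circle $|\theta-t|=N^{-1/2}$. By Rouch\'e's theorem there is a point $\theta_{N,t}$ with
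\[
\Phi_N(\theta_{N,t})=t\qquad\text{and}\qquad|\theta_{N,t}-t|<N^{-1/2}\,.
\]
These points are distinct, because their images under $\Phi_N$ are. So the points $\gamma(\theta_{N,t})$, $t\in I_N$, are distinct zeros of $Z_{N,\cdot}$.

\smallskip

\emph{Convergence.}
If $f\ge0$ is bounded and continuous, we may discard all the other zeros:
\[
\int f\dd\mu_N\,\ge\,\frac1{N-1}\sum_{t\in I_N}f(\gamma(\theta_{N,t}))\ \stackrel{N\to\infty}{\longrightarrow}\ \frac1{2\pi}\int_\gd^{2\pi-\gd}f(\gamma(t))\dd t\,.
\]
The limit is that of a Riemann sum, as $f\circ\gamma$ is uniformly continuous on a compact neighborhood of $I$. Letting $\gd\searrow0$ we obtain $\liminf_N\int f\dd\mu_N\ge\int f\dd\mu$. For a general real, bounded and continuous $f$, we apply this inequality to $\|f\|_\infty+f$ and to $\|f\|_\infty-f$. Since $\mu_N$ and $\mu$ are probabilities, it follows that $\int f\dd\mu_N\to\int f\dd\mu$.

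\smallskip

\emph{Support and density.}
By continuity of $\gamma$, the support of $\mu$ is $\gamma([0,2\pi])=\cC_\ga$. Arc length on this simple curve is the image of $|\gamma'(\theta)|\dd\theta$, so $\mu$ has density $1/(2\pi|\gamma'(\theta)|)$ at $\gamma(\theta)$. By \eqref{eq:speed} this is \eqref{eq:density}.
\end{proof}

\section{On the position of the zeros with respect to the curve}
\label{sec:loc}

\begin{proof}[Proof of Theorem~\ref{th:loc}]
Corollary~\ref{th:sharp} covers, uniformly, every $h$ with $\dist(h,\cC_\ga)\ge\gep$. The right-hand sides of \eqref{eq:sharpL} and \eqref{eq:sharpD} do not vanish, so for $N$ large no such $h$ is a zero. Conversely, cover $\cC_\ga$ by finitely many open disks of radius $\gep/2$ centered on $\cC_\ga$. Each has positive $\mu$-measure, so by Theorem~\ref{th:main} each contains a zero for $N$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:side}]
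Let $M\ge2C$, with $C$ as in Proposition~\ref{th:key}, and let $h$ be a zero of $Z_{N,\cdot}$ with $|\eta|\ge MN^{-\ga}$. Then $|r_N(h)|\le1/2$, so \eqref{eq:key} forces $1/2\le|\Pi_N(h)|/K(N)\le3/2$. In particular $h\in\cS_\ga$. Set $v:=1-z_h$ and $x:=N|v|=(N^\ga|\eta|)^{1/\ga}\ge M^{1/\ga}$. Taking logarithms and using \eqref{eq:K} we find
\begin{equation}
\label{eq:modulus}
(N+1)\log|z_h|\,=\,(1+\ga)\log x+O(1)\,,
\end{equation}
where the bound on the $O(1)$ term depends only on $\ga$. If $M$ is large the right-hand side is positive. Then $|z_h|>1$, and $h\in\cD_\ga$ by \eqref{eq:regions}. This proves (1).

In the setting of (2), \eqref{eq:modulus} applies to $h=h_N$ for $N$ large, and we have $v\to0$ and $x\to\infty$. It gives $\log|1-v|=O(|v|(\log x)/x)=o(|v|)$. On the other hand $\log|1-v|=-\Re(v)+O(|v|^2)$. Hence $\Re(v)=o(|v|)$, that is $|\arg v|\to\pi/2$. Since $h_N\sim\eta=v^\ga$, we conclude that $|\arg h_N|\to\ga\pi/2$.
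\end{proof}

\end{document}
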